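\documentclass[reqno,oneside,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A short proof of the upper tail bounds for stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v{S}ileikis and Warnke determined the order of $-\log\Pr(X\ge(1+\eps)\E X)$ when $X$ counts the stars~$K_{1,r}$ in~$\Gnp$ and $\eps\ge n^{-\alpha}$.
We give a short, self-contained proof of their theorem.
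Its main step is a linear inequality that bounds the mean of~$X$ under an exponentially tilted measure in terms of itself.
The proof does not use the restriction $\eps\ge n^{-\alpha}$, and so it also confirms their conjecture that this restriction can be removed.
\end{abstract}

\section{Introduction}
How unlikely is it that the binomial random graph~$\Gnp$ has noticeably more copies of a fixed graph~$H$ than expected?
This question has a long history, whose early part is surveyed in~\cite{UT}.
For an excess by a constant factor, Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} found the logarithm of the probability up to a factor of order~$\log(1/p)$.
That factor was later removed for triangles by Chatterjee~\cite{Ch}, and for all cliques by DeMarco and Kahn~\cite{DK}.
\v{S}ileikis and Warnke~\cite{SW} removed it for the stars~$K_{1,r}$.
They also found the correct dependence on the relative excess~$\eps$ when $\eps\ge n^{-\alpha}$, for a small $\alpha=\alpha(r)>0$, and conjectured that their formula holds without this condition.

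Subsequent work has concentrated on the leading constant, for fixed~$\eps$ and $p\to0$.
Akhmejanova and \v{S}ileikis~\cite{AS} determined it for stars, using asymptotic enumeration of graphs by degree sequence and a refinement of~\cite{SW}.
Basak and Karmakar~\cite{BK} and Cohen Antonir, Harel, Mousset and Samotij~\cite{CHMS} treated classes of irregular graphs that include stars, building on the method of cores from~\cite{HMS}.
These results are more precise than~\cite{SW} where they apply, but their proofs are considerably more involved than the one below, and they do not cover~$\eps\to0$.

In this paper we return to the order of magnitude of the exponent.
We show that a single one-page computation gives the upper bound on the tail for all~$p$ and~$\eps$ at once, and we supply short complete proofs of the matching lower bounds.

\subsection{Main results}
Fix $r\ge2$. Let $X$ be the number of copies of~$K_{1,r}$ (`stars') in~$\Gnp$, and write
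\[
N:=n\binom{n-1}{r},\qquad \mu:=\E X=Np^r,\qquad \sigma^2:=\Var X,\qquad \varphi(x):=(1+x)\log(1+x)-x .
\]
The first result is~\cite[Theorem~1]{SW}.

\begin{theorem}[Constant~$\eps$]\label{thm:const}
If $p\in(0,1]$ and $\eps>0$ satisfy $1\le(1+\eps)\mu\le N$, then
\[
-\log\Pr(X\ge(1+\eps)\mu)=\Theta_{r,\eps}\Bigl(\min\Bigl\{\mu,\;\max\bigl\{\mu^{1/r},\,\mu/n^{r-1}\bigr\}\log(1/p)\Bigr\}\Bigr).
\]
\end{theorem}

We deduce it from the second result, whose constants do not depend on~$\eps$.

\begin{theorem}[All deviations of order at least~$\sigma$]\label{thm:main}
Let $\xi\in(0,1)$. If $p\in(0,1-\xi]$, $\eps\mu\ge\xi\sigma$ and $1\le(1+\eps)\mu\le N$, then
\[
-\log\Pr(X\ge(1+\eps)\mu)=\Theta_{r,\xi}\bigl(\Phi(\eps)\bigr),
\]
where
\[
\Phi(\eps):=\min\Bigl\{\varphi(\eps)\mu^2/\sigma^2,\;\max\bigl\{(\eps\mu)^{1/r},\,\eps\mu/n^{r-1}\bigr\}\log(e/p)\Bigr\}.
\]
\end{theorem}
\noindent
In~\cite[Theorem~2]{SW} the same conclusion is obtained with the two assumptions $\Phi(\eps)\ge1$ and $\eps\ge n^{-\alpha}$ in place of $\eps\mu\ge\xi\sigma$.
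Since $\varphi(\eps)\le\eps^2$, the first of these already gives $\eps\mu\ge\sigma$.
Hence Theorem~\ref{thm:main} contains that theorem and proves~\cite[Conjecture~4]{SW}.
It also contains the third main result of~\cite{SW}, see Remark~\ref{rem:third}.

\subsection{Some comments}
The upper bounds in~\cite{SW} are proved by sparsifying the graph along a dyadic sequence of degrees, bounding packings of large stars at every scale, and applying an inequality of Warnke~\cite{W} to what remains.
We need none of these steps.
We discard only the event that the maximum degree exceeds a constant multiple of~$(\eps\mu)^{1/r}$, the level at which one vertex could supply the entire excess.
On the complement we bound the moment generating function directly.

Truncating at this level is classical for sums of independent heavy-tailed variables~\cite{Na}, and moments of subgraph counts restricted to a decreasing event are used in~\cite{HMS}.
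Differentiating the moment generating function and planting one copy is the size-bias method of Ghosh and Goldstein~\cite{GG}; see also Chatterjee~\cite[Section~3]{Ch}, and~\cite{GGR,CGJ} for unbounded couplings.
A worst-case bound on the effect of the planted star would be too weak at our truncation level.
The point of our argument is that the contribution of an atypically large degree~$d$ is at most a small multiple of~$\binom dr$.
By symmetry, the tilted mean of~$\binom dr$ is $1/n$ times the quantity being estimated, so this contribution can be moved to the other side of the inequality.

The lower bounds use the same three mechanisms as~\cite{SW,W}: clustered stars, scattered stars, and extra edges.
The clustering construction goes back to~\cite{JOR}, and its combination with the inequalities of Harris and Cantelli is taken from~\cite{SW,W}.
We handle the other two mechanisms together by a standard change of measure.
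For extra edges this possibility is mentioned in~\cite{SW}, and for scattered stars we use a binomial variable similar to one in~\cite[Section~4]{AS}.

\subsection{Organization}
Section~\ref{sec:upper} contains the upper bound on the tail in Theorem~\ref{thm:main} and the deduction of Theorem~\ref{thm:const}.
Appendix~\ref{sec:lower} contains the lower bound.

\section{Upper bounds on the upper tail}\label{sec:upper}
Write $G=\Gnp$, let $d_v$ be the degree of the vertex~$v$, and let $\Delta:=\max_vd_v$. Thus $X=X(G)=\sum_v\binom{d_v}{r}$.
Both theorems assume $N\ge1$, so $n>r$ throughout. We put
\[
D:=\max\{r,np\}.
\]

\subsection{Core argument}\label{sec:core}
If all degrees were~$O(D)$, then adding a star would increase~$X$ by~$O(D^{r-1})$.
The following lemma gives the bound that this suggests, although it allows degrees up to a much larger value~$K$.
The logarithm in~\eqref{eq:lambda} is the source of the factor~$\log(e/p)$ in Theorem~\ref{thm:main}.

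\begin{lemma}[Truncated exponential moment]\label{lem:core}
There is $C=C(r)>0$ such that, whenever $p\in(0,1)$, $K\ge np$ and $\lambda\ge0$ satisfy
\begin{equation}\label{eq:lambda}
C\lambda K^{r-1}\le\log\frac{eK}{np},
\end{equation}
we have
\[
Z(\lambda):=\E\bigl[e^{\lambda X}\indic{\Delta\le K}\bigr]\le\exp\bigl(\lambda\mu e^{C\lambda D^{r-1}}\bigr).
\]
\end{lemma}
\begin{proof}
Let $b:=r(r+1)2^{r-1}$ and $C:=3er^rb$.
Define the tilted expectation
\[
\E_\lambda f:=\E\bigl[fe^{\lambda X}\indic{\Delta\le K}\bigr]/Z(\lambda),
\]
which is invariant under permutations of the vertices, and let $m:=\E_\lambda X=(\log Z)'(\lambda)$.
Since $Z(0)\le1$, and~\eqref{eq:lambda} persists when~$\lambda$ decreases, by integration it suffices to prove that $m\le\mu e^{C\lambda D^{r-1}}$.

Fix a star $S\subseteq K_n$. Conditioned on containing~$S$, the graph~$G$ has the law of~$G\cup S$.
Writing~$X$ as a sum of~$N$ indicators, and using symmetry and $\Delta(G)\le\Delta(G\cup S)$, we get
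\[
m=\frac{\mu}{Z(\lambda)}\,\E\bigl[e^{\lambda X(G\cup S)}\indic{\Delta(G\cup S)\le K}\bigr]\le\mu\,\E_\lambda e^{\lambda(X(G\cup S)-X(G))}.
\]
Adding~$S$ changes only the degrees of its $r+1$ vertices, each by at most~$r$.
As $\binom{d+r}{r}-\binom dr\le r(d+r)^{r-1}$, the difference $X(G\cup S)-X(G)$ is at most the average of $b\max\{d_v,D\}^{r-1}$ over these vertices.
By convexity of the exponential and symmetry,
\begin{equation}\label{eq:onevertex}
m\le\mu\,\E_\lambda\exp\bigl(b\lambda\max\{d_1,D\}^{r-1}\bigr).
\end{equation}

The function $x\mapsto x^{1-r}\log(ex/(np))$ decreases on $[np,\infty)$, so~\eqref{eq:lambda} implies
\begin{equation}\label{eq:allx}
C\lambda x^{r-1}\le\log\frac{ex}{np}\qquad\text{for all }x\in[np,K].
\end{equation}
For an integer $d$ with $D<d\le K$, we combine $e^u\le1+ue^u$, inequality~\eqref{eq:allx} and $d^r\le r^r\binom dr$ to obtain
\[
e^{b\lambda d^{r-1}}\le1+b\lambda d^{r-1}\cdot\frac{ed}{np}\le1+\frac{C\lambda}{3np}\binom dr .
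\]
So whenever $\Delta\le K$, the exponential in~\eqref{eq:onevertex} is at most $e^{b\lambda D^{r-1}}+\frac{C\lambda}{3np}\binom{d_1}{r}$.
Now $\E_\lambda\binom{d_1}{r}=m/n$ by symmetry, and $\mu\le n(np)^r$. Therefore
\[
m\le\mu e^{b\lambda D^{r-1}}+ym,\qquad\text{where }y:=C\lambda(np)^{r-1}/3 .
\]
Taking $x=np$ in~\eqref{eq:allx} shows that $y\le1/3$, and hence $1/(1-y)\le e^{2y}$.
Since $b\le C/3$ and $np\le D$, we conclude that $m\le\mu e^{b\lambda D^{r-1}+2y}\le\mu e^{C\lambda D^{r-1}}$.
\end{proof}

\subsection{Application to Theorem~\ref{thm:main}}\label{sec:apply}
From now on we work under the assumptions of Theorem~\ref{thm:main}, with $\xi\le1/2$ without loss of generality.
Unless stated otherwise, $\lesssim$, $\gtrsim$, $\asymp$ and~$O(\cdot)$ hide positive constants that depend only on~$r$ and~$\xi$. Set
\[
t:=\eps\mu,\qquad \ell:=\log(e/p),\qquad M:=\max\bigl\{t^{1/r},\,t/n^{r-1}\bigr\},\qquad \Gamma:=t\log(1+\eps)/D^{r-1}.
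\]

We first record the sizes of these parameters.
If $a_j$ stars of~$K_n$ share exactly~$j$ edges with a given star, then $\sigma^2=\mu\sum_{j=1}^ra_jp^{r-j}(1-p^j)$.
Here $a_j\lesssim n^{r-j}$, $a_1\ge\binom{n-2}{r-1}$ and $a_r=1$. Thus
\begin{equation}\label{eq:moments}
\mu\asymp n(np)^r\qquad\text{and}\qquad\sigma^2\asymp\mu D^{r-1},
\end{equation}
and the upper bound on~$\sigma^2$ holds for all $p\in(0,1]$, with a constant depending only on~$r$.
Since $t\ge\xi\sigma$, and one of $t$ and~$\mu$ is at least~$1/2$, it follows that
\begin{equation}\label{eq:t}
t\gtrsim\max\bigl\{1,\,(np)^rp^{-1/2}\bigr\}\gtrsim D^r .
\end{equation}
In particular $\Gamma\gtrsim\min\{t^2/\sigma^2,\,t/D^{r-1}\}\gtrsim1$.
Also $\varphi(\eps)=\int_0^\eps\log(1+x)\,dx\asymp\eps\log(1+\eps)$ by concavity, so
\begin{equation}\label{eq:Phi}
\Phi(\eps)\asymp\min\{\Gamma,M\ell\}\gtrsim1 .
\end{equation}
We shall also use Cantelli's inequality: $\Pr(W\ge\E W+s)\le\Var W/(\Var W+s^2)$ for every $s>0$ and every random variable~$W$ of finite variance.

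\begin{proof}[Proof of the upper bound on the tail in Theorem~\ref{thm:main}]
By~\eqref{eq:t} there is a constant $A=A(r,\xi)\ge1$ such that
\[
k:=At^{1/r}\ge4r\max\bigl\{1,\,np\,e^{\ell/(2r)}\bigr\}.
\]
Let $K:=\min\{k,n\}$. Then $K\ge np$, $\log(eK/(np))\ge\ell/(2r)$ and $t/K^{r-1}\gtrsim M$. Hence
\[
\lambda:=\frac1C\min\Bigl\{\frac{\log(1+\eps/2)}{D^{r-1}},\;\frac{\ell}{2rK^{r-1}}\Bigr\}
\]
satisfies~\eqref{eq:lambda} and $\lambda t\gtrsim\min\{\Gamma,M\ell\}$. By Markov's inequality and Lemma~\ref{lem:core},
\begin{equation}\label{eq:small}
\Pr(X\ge\mu+t,\ \Delta\le K)\le\exp\bigl(\lambda\mu(1+\eps/2)-\lambda(\mu+t)\bigr)=e^{-\lambda t/2}.
\end{equation}

The event $\Delta>K$ is impossible unless $K=k<n$, in which case $M=t^{1/r}\le k$.
With $x:=\max\{1,np\}$ we have $\log n\le x-1+\ell\le x\ell\le k\ell/(4r)$, so a union bound gives
\begin{equation}\label{eq:large}
\Pr(\Delta>K)\le n\Bigl(\frac{enp}{\ceil k}\Bigr)^{\ceil k}\le ne^{-k\ell/(2r)}\le e^{-M\ell/(4r)}.
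\end{equation}
By~\eqref{eq:Phi}--\eqref{eq:large} we have $\Pr(X\ge\mu+t)\le2e^{-c\Phi(\eps)}$ for some $c=c(r,\xi)>0$.
This suffices when $c\Phi(\eps)\ge2\log2$.
Otherwise Cantelli's inequality gives $-\log\Pr(X\ge\mu+t)\ge\log(1+\xi^2)\gtrsim\Phi(\eps)$.
\end{proof}

\subsection{Specialization to Theorem~\ref{thm:const}}\label{sec:const}
For large~$t$ the minimum in~\eqref{eq:Phi} has the order of its second term.
We need this fact both here and in the appendix.

\begin{lemma}[Comparison of the exponents]\label{lem:compare}
If $c>0$ and $t\ge cnD^r$, then $M\ell\lesssim\Gamma$, where the implicit constant may also depend on~$c$.
\end{lemma}
\begin{proof}
Put $z:=D/n\in[1/n,1]$ and $w:=D/(np)\ge1$. Then $\ell=\log(e/z)+\log w$ and $\eps\ge cw^r\ge cw$. Moreover,
\[
MD^{r-1}/t=\max\bigl\{(D^r/t)^{1-1/r},\,z^{r-1}\bigr\}\lesssim\max\bigl\{n^{-1/2},z\bigr\}\le\sqrt z .
\]
As $\sqrt z\log(e/z)$ is bounded on $(0,1]$, we obtain $M\ell D^{r-1}/t\lesssim1+\log w\lesssim\log(1+\eps)$.
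\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const} from Theorem~\ref{thm:main}]
In this proof constants depend on $r$ and~$\eps$.
The assumptions give $p^r\le1/(1+\eps)\le\mu$.
Hence $\ell\asymp\log(1/p)$ and $D^{r-1}\lesssim\mu$, so that $\sigma\lesssim\mu$ by~\eqref{eq:moments}.
Thus Theorem~\ref{thm:main} applies with some $\xi=\xi(r,\eps)$, and it remains to check that $\min\{\Gamma,M\ell\}\asymp\min\{\mu,M\ell\}$.
If $np\le r$, then $\Gamma\asymp\mu$.
If $np>r$, then $t\asymp nD^r$, and Lemma~\ref{lem:compare} gives $M\ell\lesssim\Gamma\lesssim\mu$.
\end{proof}

\begin{remark}\label{rem:third}
For $p\le1-\xi$ and $1\le\mu+t\le N$, Theorem~5 of~\cite{SW} gives the exponent $\min\{t^2/\sigma^2,M\ell\}$ if either (i)~$np\ge\log n$ and $t\ge\sigma$, or (ii)~$\mu\ge\xi$, $t>0$ and $t^2/\sigma^2\ge M\ell(\log n)^{2r}$.
This too follows from Theorem~\ref{thm:main}.
Indeed, in case~(ii) we have $\sigma\gtrsim1$ and $\ell\lesssim\log n$, hence $t\gtrsim(\log n)^r$, and therefore $t\gtrsim\sigma$ and $M\ell\lesssim t$.
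So Theorem~\ref{thm:main} applies in both cases, after decreasing~$\xi$.
If $t\le\mu$, then $\Gamma\asymp t^2/\sigma^2$.
If $t>\mu$, then $M\ell\lesssim\Gamma\lesssim t^2/\sigma^2$.
Here the first inequality follows from Lemma~\ref{lem:compare} when $np\ge1$, and from $M\ell\lesssim t$ when $np<1$, which happens only in case~(ii).
\end{remark}

\appendix
\section{Appendix: Lower bounds on the upper tail}\label{sec:lower}
We keep the assumptions and notation of Section~\ref{sec:apply}.
Recall Harris' inequality~\cite{Harris}: two increasing functions of~$\Gnp$ have nonnegative covariance.
It allows us to create the whole excess in a convenient part~$Y$ of~$X$.

\begin{lemma}[Passing to a part]\label{lem:part}
If $Y$ and $X-Y$ are increasing functions of~$G$, then
\[
\Pr(X\ge\mu+t)\ge\tfrac12\Pr(Y\ge\E Y+t+\sigma).
\]
\end{lemma}
\begin{proof}
Let $W:=X-Y$. Harris' inequality gives $\Var W\le\sigma^2$, so $\Pr(W\ge\E W-\sigma)\ge1/2$ by Cantelli's inequality for~$-W$.
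Now apply Harris' inequality to the events $W\ge\E W-\sigma$ and $Y\ge\E Y+t+\sigma$.
\end{proof}

\subsection{Planting a cluster}
The exponent~$M\ell$ is the cost of forcing a graph with~$O(M)$ edges to appear.

\begin{lemma}[Planting]\label{lem:plant}
We have $-\log\Pr(X\ge\mu+t)\lesssim M\ell$.
\end{lemma}
\begin{proof}
Let $x:=\ceil{(t+\sigma)/\xi}$, so that $x\asymp t$ by~\eqref{eq:t} and $t\ge\xi\sigma$.
If $x>N$, then $n^2\lesssim t/n^{r-1}\le M$, and it suffices to note that $\Pr(X\ge\mu+t)\ge\Pr(G=K_n)\ge p^{n^2}$.

Otherwise there is a graph $F\subseteq K_n$ with $O(M)$ edges and at least~$x$ stars.
If $x\le\binom{n-1}{r}$, take $\min\{n-1,\ceil{rx^{1/r}}\}$ edges at one vertex.
If $x>\binom{n-1}{r}$, take all edges that meet a set of $\ceil{x/\binom{n-1}{r}}\le n$ vertices.
Let $Y$ count the stars of~$F\cap G$.
When $F\subseteq G$ we have $Y-\E Y\ge(1-p^r)x\ge t+\sigma$.
Lemma~\ref{lem:part} thus gives $\Pr(X\ge\mu+t)\ge p^{O(M)}/2$, which suffices because $M\ell\gtrsim1$.
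\end{proof}

\subsection{Changing the measure}
The exponent~$\Gamma$ is the cost of multiplying the success probability of suitable independent trials by~$1+O(\eps)$.

\begin{lemma}[Biasing]\label{lem:bias}
There is $c=c(r,\xi)>0$ such that $t\le cnD^r$ implies $-\log\Pr(X\ge\mu+t)\lesssim\Gamma$.
\end{lemma}
\begin{proof}
We choose~$Y$ as a function of $h$ independent trials with a common success probability~$\pi$.

If $np\ge1$, the trials are the $h=\binom n2$ possible edges, $\pi=p$ and $Y:=X$.

If $np<1$, fix a set~$U$ of $h=\floor{n/(r+1)}$ vertices.
The trial at $v\in U$ succeeds if $v$ has at least~$r$ neighbours outside~$U$, and $Y$ is the number of successes.
Since $n-h\ge rn/(r+1)\ge r$ and
\[
\binom{n-h}{r}p^r(1-1/n)^{n-1}\le\pi\le\frac{(np)^r}{r!},
\]
we have $\pi\asymp(np)^r$ and $\pi\le1/2$.
Adding an edge raises~$Y$ by at most one, and only if it creates a new star, so $X-Y$ is increasing.

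In both cases Lemma~\ref{lem:part} applies to~$Y$, and
\[
\pi\le1-\xi,\qquad \E Y\asymp\mu,\qquad h\pi\asymp\mu/D^{r-1}.
\]
Let $\delta:=B\eps$ and $q:=(1+\delta)\pi$, where $B\ge1$ is a constant chosen below.
The assumption $t\le cnD^r$ gives $\eps\lesssim c$ in the first case and $\eps\pi\lesssim c$ in the second.
Taking $c$ to be a sufficiently small multiple of~$1/B$, we thus have $q\le1-\xi/2$, and in the first case also $\delta\le1$.

Let the subscript~$q$ indicate that the trials have success probability~$q$.
With implicit constants independent of~$B$,
\[
\E_qY-\E Y\ge\delta\,\E Y\gtrsim Bt
\qquad\text{and}\qquad
\Var_qY\lesssim(1+\delta)\mu D^{r-1}\lesssim\sigma^2+BtD^{r-1}\lesssim Bt^2 .
\]
The first bound on the variance follows from~\eqref{eq:moments} for~$G_{n,q}$ in the first case, and from $\Var_qY\le hq$ in the second. The last step uses~\eqref{eq:t}.
Since $t+\sigma\lesssim t$, we may fix $B=B(r,\xi)$ so large that $\E_qY-\sqrt{\Var_qY}\ge\E Y+t+\sigma$.
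By Cantelli's inequality, the event $\cE:=\{Y\ge\E Y+t+\sigma\}$ then has $a:=\Pr_q(\cE)\ge1/2$.

The relative entropy of one biased trial with respect to an original one is
\[
I:=q\log\frac q\pi+(1-q)\log\frac{1-q}{1-\pi}=\int_\pi^q\frac{q-x}{x(1-x)}\,dx\le\frac2\xi\,\pi\delta\log(1+\delta),
\]
so the relative entropy of all the trials is $hI\lesssim\Gamma$.
On the other hand, Jensen's inequality on~$\cE$ and on its complement (the log-sum inequality) gives
\[
hI\ge a\log\frac{a}{\Pr(\cE)}+(1-a)\log\frac{1-a}{1-\Pr(\cE)}\ge\frac12\log\frac1{\Pr(\cE)}-\log2 .
\]
The claim follows from Lemma~\ref{lem:part} and $\Gamma\gtrsim1$.
\end{proof}

\begin{proof}[Proof of the lower bound on the tail in Theorem~\ref{thm:main}]
Let $c$ be as in Lemma~\ref{lem:bias}.
For $t\le cnD^r$ combine Lemmas~\ref{lem:plant} and~\ref{lem:bias}, and for $t>cnD^r$ combine Lemmas~\ref{lem:plant} and~\ref{lem:compare}.
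Either way, $-\log\Pr(X\ge\mu+t)\lesssim\min\{\Gamma,M\ell\}\asymp\Phi(\eps)$.
\end{proof}

\end{document}
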